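\documentclass{epl}
\usepackage{amsmath,amssymb}
\newcommand{\dev}{\mathop{\rm dev}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\av}[1]{\Bigl\langle #1\Bigr\rangle}

\title{Real Contact Area of Rough Surfaces on Anisotropic and Strain-Hardening Solids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\pacs{62.20.Qp}{Tribology and hardness}
\pacs{68.35.Ct}{Interface structure and roughness}
\pacs{46.55.+d}{Tribology and mechanical contacts}

\begin{document}
\maketitle
\begin{abstract}
We prove a force--area law for the frictionless contact of a Gaussian self-affine surface with a three-dimensional solid that may be anisotropic, incompressible or nonlinear. Let $\tau$ be the stress--strain curve of the solid and $\sigma$ the rms slope of the surface. The mean real contact area under a force $F$ lies between two constant multiples of $F/\tau(\sigma)$, from areas of the order of one cut-off cell up to saturation. The constants do not depend on the load, the system size $L$ or the cut-off. The exponent in $F\sim A^\alpha$ is therefore $1$, rather than $(1+H)/2$, for every Hurst exponent $H$ and every hardening exponent. Its finite size correction is at most of order $1/\ln L$.
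\end{abstract}

Two solids pressed together touch on a small part of their apparent interface. The area of that part governs friction and transport across joints and faults \cite{johnson,dk}. Since the force is concentrated there, the material under the contacts is often far outside its linear range even when the nominal pressure is low \cite{tabor}.

In this letter we determine how the real contact area $A$ depends on the force $F$ when the roughness is self-affine. Between a lower cut-off $\ell$ and the system size $L$, such a surface $h(x)$ is statistically invariant under $x\to\lambda x$, $h\to\lambda^Hh$, where $0<H<1$.

For a linear solid this rescaling multiplies areas by $\lambda^2$ and forces by $\lambda^{1+H}$, which led Roux et al.\ \cite{roux} to propose $F\sim A^{(1+H)/2}$. Batrouni, Hansen and Schmittbuhl \cite{bhs} tested the proposal numerically. For $H=0.8$ they found $F\sim A^\alpha$, with $\alpha$ falling from $1.33$ to $1.12$ as $L$ grew from $32$ to $512$. They fitted these values by $\alpha(L)=(1+H)/2+L^{-b}$.

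Other work points to $\alpha=1$. The asperity model of Bush et al.\ \cite{bgt} and the theory of Persson \cite{persson} both give $A\propto F/\sigma$ at small load, where $\sigma$ is the rms slope. Hyun et al.\ \cite{hyun} observed this law by finite elements and argued that the data of Ref.\ \cite{bhs} are compatible with it. Later simulations found a weak dependence of the prefactor on the bandwidth \cite{yam}, and a recent diffusion theory finds $A/F$ nearly constant over several decades \cite{muser}. For hardening solids, a linear law was observed by Pei et al.\ \cite{pei} and obtained from an incremental asperity model \cite{incr}. All these results rest on simulation or on an approximate treatment of the interaction between contacts. The nonlinear case is the harder one, since it has neither a Green function nor a superposition principle.

Here we prove, from the field equations of a solid with stress--strain curve $\tau$, that
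\begin{equation}
\label{law}
F/A\ \hbox{ is of order }\ \tau(\sigma)\;.
\end{equation}
This is the rough-surface counterpart of Tabor's rule for a single indenter, by which the mean pressure is proportional to the stress at a representative strain \cite{tabor,hsz}. The main tool is an exact identity that expresses the reciprocity of the contact forces. It requires only that the pressure be non-negative and derive from an energy, so it applies equally to anisotropic and nonlinear solids.

We begin with the model. Let $T$ be a periodic square of side $L\ge20\ell$. The rigid surface is
\begin{equation}
\label{surf}
h(x)=\frac1L\sum_{0<|q|\le1/\ell}\sqrt{P(q)}\,\zeta_q\,{\rm e}^{{\rm i}q\cdot x}\;,\qquad
\Lambda^{-1}\le\frac{P(q)}{P_0|q|^{-2-2H}}\le\Lambda\;.
\end{equation}
Here $q\in(2\pi/L)\mathbb Z^2$, and the $\zeta_q$ are standard complex Gaussian variables, independent except that $\zeta_{-q}=\overline{\zeta_q}$. The spectrum $P$ is even and need not be isotropic. Averages over $h$ are written $\langle\cdot\rangle$, and $\sigma^2=\langle|\nabla h|^2\rangle$.

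The solid fills the slab $\Omega=T\times(0,L_z)$, of any thickness $L_z\ge L$, and is clamped at $z=L_z$. Its displacement is $u$ and its strain is $e=e(u)$, the symmetric part of $\nabla u$. If the solid is incompressible, only traceless strains are allowed. The energy density $w(e)$ is convex and $C^1$, with $w(0)=0$ and $w(\pm2e)\le\Lambda w(e)$. The stress $S(e)=\partial w/\partial e$ vanishes at $e=0$.

The strength of the material is described by a function $\tau(t)>0$ of the strain magnitude $t>0$. We assume that for some $0<n\le1$,
\begin{equation}
\label{tau}
\lambda^n\tau(t)\le\tau(\lambda t)\le\lambda\tau(t)\qquad(\lambda\ge1)\;.
\end{equation}
Let $k(t)=\tau(t)/t$ be the secant modulus, and put $\Phi(t)=\int_0^t\tau$ and $\Psi(s)=\int_0^s\tau^{-1}$. Writing $D(e,e')=(S(e)-S(e')):(e-e')$ and $\dev$ for the traceless part, we require
\begin{equation}
\label{mat}
k(|e|+|e'|)\,|e-e'|^2\le\Lambda D(e,e')\;,\qquad
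\Psi\bigl(|\dev(S(e)-S(e'))|\bigr)\le\Lambda D(e,e')\;.
\end{equation}

Every linear elastic solid, of any symmetry, satisfies these conditions with $\tau(t)=Et$. So does the incompressible solid $w=\Phi(|e|)$ for any curve obeying Eq.\ (\ref{tau}), including the power law $\tau=Kt^n$ and the Ramberg--Osgood curve. Indeed, the Hessian of $w$ then lies between $nk(|e|)$ and $k(|e|)$. Integration along a segment gives the first condition and the bound $|S(e)-S(e')|\le Ck(|e|+|e'|)|e-e'|\le C\tau(|e-e'|)$, from which the second follows (cf.\ \cite{de}). One may also take $w=\Phi(|\dev e|)+\frac12K_b(\tr e)^2$ with a bulk modulus $K_b\ge k(0^+)$. These nonlinear examples are the deformation theory of plasticity.

The rigid surface advances by $\delta$ under the force $F$. With $\Gamma(u,\delta)=u_3(\cdot,0)-\delta$, frictionless contact is the problem \cite{ko}
\begin{equation}
\label{min}
W(h)=\min\Bigl\{\int_\Omega w(e(u))-F\delta\ :\ \Gamma(u,\delta)\ge h\Bigr\}\;.
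\end{equation}
The gap is $g=\Gamma(u,\delta)-h$. The pressure $p$ is the multiplier of the constraint, and $A$ is the area of the set $\{p>0\}$. The precise form of Eq.\ (\ref{law}) is as follows.

{\it There are constants $c_1,c_2>0$, depending only on $H$, $n$ and $\Lambda$, such that for every $F>0$}
\begin{equation}
\label{main}
c_1\min\Bigl(\frac F{\tau(\sigma)},L^2\Bigr)\le\langle A\rangle\le c_2\Bigl(\frac F{\tau(\sigma)}+\ell^2\Bigr)\;.
\end{equation}
{\it If $\ell^2\le F/\tau(\sigma)\le L^2$ and $0<\epsilon<1$, a single sample satisfies $c_1\epsilon\le A\tau(\sigma)/F\le c_2/\epsilon$ with probability at least $1-\epsilon$.}

The proof has three steps. We first show that the load does not select atypical roughness on any scale. From this we bound the pressure and the strain near the surface, which gives the lower bound on $A$. We then show that too large a contact would make the interface too stiff, which gives the upper bound.

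We measure lengths in units of $\ell$, displacements and heights in units of $\sigma\ell$, and stresses in units of $\tau(\sigma)$. The assumptions keep their form, and now $\ell=\sigma=\tau(1)=1$. We write $X\lesssim Y$ for $X\le CY$, where $C$ depends only on $H$, $n$ and $\Lambda$, and $X\asymp Y$ for a two-sided bound. Since $\sigma=1$, we have $P(q)\asymp|q|^{-2-2H}$. The functions $\Phi$ and $\Psi$ are convex and conjugate, with $\Phi(1)\asymp\Psi(1)\asymp1$, and for $\lambda\ge1$
\begin{equation}
\label{grow}
\lambda^{1+n}\le\frac{\Phi(\lambda t)}{\Phi(t)}\le\lambda^2\;,\qquad
\lambda^2\le\frac{\Psi(\lambda s)}{\Psi(s)}\le\lambda^{1+1/n}\;.
\end{equation}
The nominal pressure is $\bar p=F/L^2$. Integrals without a stated domain are over $T$, and $\hat f(q)=\int f\,{\rm e}^{-{\rm i}q\cdot x}$.

We need a few facts about the problem (\ref{min}) for a fixed smooth $h$. Equation (\ref{mat}) gives $w\gtrsim\Phi(|e|)$, and the constraint bounds $\delta$ by the mean of $u_3(\cdot,0)-h$. Korn's inequality in $W^{1,1+n}$ and strict convexity then give a unique minimizer. For a given system, $\int_\Omega\Phi(|e|)$ grows at most linearly with $\max|h|$.

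Consider the first variation ${\cal L}(v,d)=\int_\Omega S:e(v)-Fd$ on pairs $(v,d)$ of finite energy. It is well defined because $|S(e):e'|\lesssim w(e)+w(e')$. It is non-negative when $\Gamma(v,d)\ge0$, and hence zero when $\Gamma(v,d)=0$. Every smooth function on $T$ equals $\Gamma(v,d)$ for some smooth pair with ${\rm div}\,v=0$. There is therefore a measure $p\ge0$ with
\begin{equation}
\label{weak}
{\cal L}(v,d)=\int p\,\Gamma(v,d)\quad\hbox{whenever $\Gamma(v,d)$ is smooth}\;.
\end{equation}
The pair $(0,-1)$ gives $\int p=F$. The variation that multiplies the gap by $1+t$ is admissible for both signs of $t$, which gives ${\cal L}(u,\delta)=\int ph$.

Let primes denote the solution for a second surface $h'$ at the same force. Apply Eq.\ (\ref{weak}) to $(u',\delta')$ mollified in $x$ over a length $\epsilon$, and let $\epsilon\to0$. The result is
\begin{equation}
\label{breg}
W(h')-W(h)-\int p\,(h'-h)=\int_\Omega B(e',e)+\lim_{\epsilon\to0}\int p\,g'_\epsilon\;,
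\end{equation}
where $g'_\epsilon$ is the mollified gap and $B(e',e)=w(e')-w(e)-S(e):(e'-e)$. Both terms on the right are non-negative. Thus $W$ is convex and Lipschitz, and its gradient, which exists for almost every $h$, is $p$. Exchanging the two surfaces and adding gives
\begin{equation}
\label{mono}
\int_\Omega D(e,e')\le\int(p'-p)(h'-h)\;.
\end{equation}

We now turn to the first step. For real trigonometric polynomials $f,b$ with wave vectors $|q|\le1$, define
\[
(f,b)=\frac1{L^2}\sum_{0<|q|\le1}\frac{\hat f(q)\overline{\hat b(q)}}{P(q)}\;,\qquad
\|f\|_*=(f,f)^{1/2}\;,\qquad s_f=(f,h)\;.
\]
The variable $s_f$ is Gaussian with variance $\|f\|_*^2$. Let $\partial_f$ be the derivative with respect to $h$ in the direction of $f$ minus its mean. By Gaussian integration by parts \cite{janson}, its adjoint is $\partial_f^*=s_f-\partial_f$, and $\partial_f^*$ commutes with $\partial_b^*$.

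Fix an even integer $N\ge24/H$. Evaluating $\langle W\,\partial_b^*\partial_f^*s_f^{N-1}\rangle$ in both orders gives the reciprocity identity
\begin{equation}
\label{recip}
\av{\bigl[s_f^N-(N-1)\|f\|_*^2s_f^{N-2}\bigr]\int pb}
=\av{\bigl[s_f^{N-1}s_b-(N-1)(f,b)s_f^{N-2}\bigr]\int pf}\;.
\end{equation}
The means of $f$ and $b$ drop out, since $\int p$ is fixed and both square brackets average to zero.

Take $f$ and $b$ even. Let $X_f(x)=(f(\cdot-x),h)$, and define the load-weighted moments
\[
m_f(y)=\frac1F\av{\int p(x)X_f(x+y)^N{\rm d}x}\;,\qquad \mu_f=\bigl(\max_y m_f(y)\bigr)^{1/N}\;.
\]
The mean of $m_f$ over $y$ is $\langle s_f^N\rangle$, so $\mu_f\ge\|f\|_*$.

Suppose that $b\ge0$. Use Eq.\ (\ref{recip}) with $f$ centered at $x$ and $b$ centered at $x-y_0$, and integrate over $x$. The left bracket is at least $\frac12s_f^N-C\|f\|_*^N$. On the right we apply H\"older's inequality for the probability measure $F^{-1}\langle\int p\,(\cdot)\rangle$. This gives
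\begin{equation}
\label{holder}
\int b(y-y_0)\,m_f(y)\,{\rm d}y\lesssim\|b\|_1\|f\|_*^N+\|f\|_1\,\mu_f^{N-1}\mu_b\;.
\end{equation}

Choose a radial Schwartz function $\gamma\ge0$, at least $1$ on the unit disk, whose Fourier transform is positive for $|q|<1$ and zero elsewhere. A multiple of the square of the transform of a radial bump will do. For $r\ge1$ let $b_r$ be the periodization of $\gamma(x/r)$. Then $\|b_r\|_1\lesssim r^2$ and $\|b_r\|_*\lesssim r^{-H}$. For $r\ge L/2\pi$ the function $b_r$ is constant, so $\mu_{b_r}=0$.

Let $f$ have wave vectors $|q|\le1/r$, with $1\le r\le L$, and let $y_0$ maximize $m_f$. The wave vectors of $m_f$ are at most $N/r$. By Bernstein's inequality, $m_f\ge\frac12\mu_f^N$ within a distance $r/2N$ of $y_0$. Equation (\ref{holder}) with $b=b_{r'}$ and $r'\ge r$ therefore implies
\begin{equation}
\label{step}
\mu_f\lesssim(r'/r)^{2/N}\|f\|_*+r^{-2}\|f\|_1\,\mu_{b_{r'}}\;.
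\end{equation}

Take $f=b_r$ and $r'=Jr$. The quantity $a(r)=r^H\mu_{b_r}$ then obeys $a(r)\le CJ^{2/N}+CJ^{-H}a(Jr)$. We fix $J$ so that $CJ^{-H}\le\frac12$ and iterate down from the large scales, where $a=0$. The outcome is
\begin{equation}
\label{mu}
\mu_{b_r}\lesssim r^{-H}\qquad(r\ge1)\;.
\end{equation}
Up to a constant, the roughness seen by the load thus obeys the same bound on every scale as the roughness at an arbitrary point.

To use this, let $\beta(q)={\rm Re}\langle\overline{\hat p(q)}\hat h(q)\rangle/(FL^2)$. Reversing the sign of the modes $\pm q$ preserves the law of $h$, so Eq.\ (\ref{mono}) shows that $\beta(q)\ge0$. Moreover,
\begin{equation}
\label{first}
\sum_{0<|q|\le1}\frac{\hat f(q)\beta(q)}{P(q)}=\frac1F\av{\int pX_f}\le\mu_f\;.
\end{equation}
With $f=b_r$, Eqs.\ (\ref{mu}) and (\ref{first}) show that the sum of $\beta$ over $1/4r<|q|\le1/2r$ is $\lesssim r^H$.

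The last octave, $\frac12<|q|\le1$, needs separate treatment because the cut-off is sharp. For dyadic $\epsilon\in[1/L,\frac12]$ take $\hat f(q)=\varphi((1-|q|)/\epsilon)$, where $\varphi\ge0$ is smooth, supported in $[\frac14,\frac32]$ and equal to $1$ on $[\frac12,1]$. For the remaining modes put $\epsilon=1/L$ and let $\hat f$ be the indicator of $1-\epsilon\le|q|\le1$.

In each case there are $\lesssim\epsilon L^2$ modes, so $\|f\|_*\lesssim\epsilon^{1/2}$. Also $\|f\|_1\lesssim\epsilon^{-2}$. In the smooth case this follows by bounding $\|f\|_1$ by the Sobolev norm of order two of $\hat f$, and in the other case from $|f|\lesssim1$. Equation (\ref{step}) with $r=1$ and $r'=\epsilon^{-3/H}$ gives $\mu_f\lesssim\epsilon^{1/4}$. Summing Eq.\ (\ref{first}) over $\epsilon$, we find that the sum of $\beta$ over the last octave is $\lesssim1$.

Following Nirenberg's method of translations \cite{nirenberg}, we now put $h'=h(\cdot+y)$ in Eq.\ (\ref{mono}). Adding the contributions of all octaves gives
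\begin{equation}
\label{trans}
\av{\int_\Omega D\bigl(e(x+y,z),e(x,z)\bigr)}\le2F\sum_q(1-\cos q\cdot y)\,\beta(q)\lesssim F\omega(|y|)\;,
\end{equation}
where $\omega(r)=\min(r^2,r^H)$. This completes the first step.

In the second step we convert Eq.\ (\ref{trans}) into bounds near the surface. By a kernel $\kappa_r$ of scale $r$ we mean the periodization of $r^{-2}\kappa(x/r)$, where $\hat\kappa$ is smooth and supported in $\frac12\le|q|\le2$. Only finitely many shapes $\kappa$ occur, and sums over them are understood. Such kernels vanish for $r>L/\pi$. Convolutions are in $x$ only.

Choose a radial $\psi$ with $\sum_r\hat\psi(rq)=1$ for $q\ne0$, where $r$ runs over all integer powers of two. Then $\sum_r\psi_r*Y$ is $Y$ minus its horizontal mean. We write $\psi_r=r^2\Delta_x\theta_r$, where $\theta_r$ is another kernel of scale $r$.

Since $\kappa_r$ has zero mean, $\kappa_r*Y$ is an average of differences $Y(x-y)-Y(x)$. For $0<\epsilon\le1$ we have the pointwise bound
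\[
\Phi(|e-e'|)\lesssim\epsilon\,\Phi(|e|)+\epsilon\,\Phi(|e'|)+D(e,e')/\epsilon\;.
\]
It follows from convexity if $|e-e'|\le\epsilon(|e|+|e'|)$, and from $k(|e-e'|)\le k(|e|+|e'|)/\epsilon$ otherwise. Jensen's inequality and Eqs.\ (\ref{mat}) and (\ref{trans}) now give, for any interval $I$ of depths,
\begin{align}
\av{\int_\Omega\Psi(|\kappa_r*\dev S|)}&\lesssim F\omega(r)\;,\label{kS}\\
\av{\int_{T\times I}\Phi(|\kappa_r*e|)}&\lesssim\epsilon\av{\int_{T\times I}\Phi(|e|)}+\frac{F\omega(r)}\epsilon\;.\label{ke}
\end{align}

Consider the tractions on a plane $z=z_0$. Let $Z=(z-z_0)/r$, and let $\chi$ be smooth, equal to $1$ near $0$ and supported in $(-1,1)$. The indices $i,j$ take the values $1,2$. The fields
\begin{align*}
v&=\bigl(-r\chi'(Z)\nabla_x\theta_r,\ \chi(Z)\psi_r\bigr)\;,\\
v^{(i)}_j&=\delta_{ij}\,(Z\chi(Z))'\,\psi_r\;,\qquad v^{(i)}_3=-rZ\chi(Z)\,\partial_i\psi_r
\end{align*}
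are divergence free. On the plane they equal $\psi_r$ times a coordinate vector. Their strains are $1/r$ times kernels of scale $r$, with bounded coefficients that vanish for $|Z|\ge1$.

Inserting the translates of $v$ with $z_0=0$ in Eq.\ (\ref{weak}) yields
\begin{equation}
\label{trace}
|\psi_r*p|\lesssim\frac1r\int_{|z-z_0|<r}|\kappa_r*\dev S|\,{\rm d}z\;.
\end{equation}
For $z_0>0$, keep the fields on a side of the plane where a layer of thickness $r$ fits, set them to zero on the other side, and mollify in $z$. The field $v^{(i)}$ stays divergence free, since its normal component is continuous. The field $v$ is admissible if the solid is compressible. In the limit, the jump across the plane produces the traction. Hence for almost every $z_0$ the bound (\ref{trace}) also holds for $\psi_r*S_{i3}(\cdot,z_0)$ and, in the compressible case, for $\psi_r*S_{33}(\cdot,z_0)$.

Put $\lambda_r=\min(r,1/r)^{1-H}$, so that $\omega(r)/r\le\lambda_r$. By Eqs.\ (\ref{kS}) and (\ref{trace}), $\langle\int\Psi(|\psi_r*p|)\rangle\lesssim F\lambda_r$, and likewise for the tractions. To sum over scales we use convexity, with weights proportional to $\lambda_r^{n/4}$, and Eq.\ (\ref{grow}). For any $Y_r\ge0$ this gives
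\begin{equation}
\label{sum}
\Psi\Bigl(\sum_rY_r\Bigr)\lesssim\sum_r\lambda_r^{-1/4}\Psi(Y_r)\;,\qquad
\Phi\Bigl(\sum_rY_r\Bigr)\lesssim\sum_r\lambda_r^{-1/4}\Phi(Y_r)\;.
\end{equation}
It follows that $p$ is an integrable function, with
\begin{equation}
\label{press}
\av{\int\Psi(|p-\bar p|)}\lesssim F\;.
\end{equation}

The lower bound on the area is now immediate. Since $s^2\lesssim s+\Psi(s)$ and $\int|p-\bar p|\le2F$, we have $\langle\int p^2\rangle\lesssim F(1+\bar p)$. By the Cauchy--Schwarz inequality, $A\ge F^2/\int p^2$. Jensen's inequality gives $\langle A\rangle\gtrsim F/(1+\bar p)$, which is the left half of Eq.\ (\ref{main}). Markov's inequality applied to $\int p^2$ gives the lower bound for a single sample.

For the upper bound we may assume $\bar p\le1$, because $A\le L^2$. A nonlinear solid softens where it is strained, so we must also control the strain under the contacts. Let $M$ be the supremum of $\langle\int_{T\times I}\Phi(|e|)\rangle$ over intervals $I$ of unit length. It is finite, and we shall show that $M\lesssim F$.

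Test fields depending only on $z$ show that $S_{i3}$ has horizontal mean zero and, in the compressible case, that $S_{33}$ has mean $-\bar p$. Since $L^2\Psi(\bar p)\lesssim F$, the argument leading to Eq.\ (\ref{press}) gives $\langle\int\Psi(|S_{i3}|)\rangle\lesssim F$ on almost every plane. The same holds for $S_{33}$ in the compressible case.

The in-plane strains $e_{ij}$ have horizontal mean zero and satisfy the compatibility equation
\[
\partial_z^2e_{ij}=\partial_z(\partial_ie_{j3}+\partial_je_{i3})-\partial_i\partial_je_{33}\;.
\]
So $Y=\psi_r*e_{ij}$ obeys $\partial_z^2Y=\partial_zY_1+Y_2$, where $rY_1$ and $r^2Y_2$ are of the form $\kappa_r*e$. On an interval of length $r$, the function $Y$ differs from an affine function of $z$ by a single integral of $Y_1$ and a double integral of $Y_2$. The maximum of an affine function is bounded by a constant times its mean modulus. Hence $|Y|\lesssim r^{-1}\int|\kappa_r*e|\,{\rm d}z$ throughout the interval.

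We combine this with Eq.\ (\ref{ke}) when $r\ge1$, and use Eq.\ (\ref{ke}) directly when $r<1$. In both cases, for a unit interval $I$,
\[
\av{\int_{T\times I}\Phi(|\psi_r*e_{ij}|)}\lesssim\epsilon M+F\lambda_r/\epsilon\;.
\]
Replacing $\epsilon$ by $\epsilon\lambda_r^{1/2}$ and summing with Eq.\ (\ref{sum}) gives $\langle\int_{T\times I}\Phi(|e_{ij}|)\rangle\lesssim\epsilon M+F/\epsilon$.

These components control the whole strain. By Eq.\ (\ref{mat}),
\[
\Phi(|e|)+\Psi(|\dev S|)\lesssim S:e=S_{33}\tr e+(S_{ij}-S_{33}\delta_{ij})e_{ij}+2S_{i3}e_{i3}\;.
\]
The coefficient of $e_{ij}$ depends only on $\dev S$, and the term in $\tr e$ is absent if the solid is incompressible. Young's inequality with a small parameter therefore bounds $\Phi(|e|)$ by a constant times the sum of $\Phi(|e_{ij}|)$, $\Psi(|S_{i3}|)$ and, in the compressible case, $\Psi(|S_{33}|)$. Thus $M\lesssim\epsilon M+F/\epsilon$. A small fixed $\epsilon$ gives $M\lesssim F$, and so
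\begin{equation}
\label{layer}
\av{\int_\Omega\frac{\Phi(|e|)}{(1+z)^2}}\lesssim F\;.
\end{equation}

The third step compares two estimates of the stiffness of the interface against a perturbation $f$ of the surface,
\[
Q(f)=\liminf_{t\to0}\frac1{t^2}\Bigl[W(h+tf)-W(h)-t\int pf\Bigr]\ge0\;.
\]
From now on $f=b_1$ and $f_x=f(\cdot-x)$. The function $t\mapsto\langle W(h+tf_x)\rangle$ is smooth. By Gaussian integration by parts, its first two derivatives at $0$ are $\langle\int pf_x\rangle$ and $\langle X_f(x)\int pf_x\rangle$. Fatou's lemma and Eq.\ (\ref{mu}) give the first estimate,
\begin{equation}
\label{Qup}
\av{\int Q(f_x)\,{\rm d}x}\le\tfrac12F\|f\|_1\mu_f\lesssim F\;.
\end{equation}

For the second estimate we construct trial stresses. Given a bounded traction $\rho$ of zero mean, put
\[
\Theta=\sum_r\chi\Bigl(\frac z{\max(r,1)}\Bigr)r^2\theta_r*\rho\;,\quad
R_{33}=-\Delta_x\Theta\;,\quad R_{i3}=\partial_i\partial_z\Theta\;,\quad R_{ij}=-\delta_{ij}\partial_z^2\Theta\;.
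\]
The symmetric tensor $R$ is divergence free, with $R_{33}=-\rho$ and $R_{i3}=0$ at $z=0$. Hence $\int_\Omega R:e(v)=\int\rho\,v_3(\cdot,0)$ for every admissible displacement $v$.

We write $R(\cdot,z)=(G^0_z+G^1_z)*\rho$, where the two parts collect the scales $r<1$ and $r\ge1$. The function $\sum_{r<1}r^2\theta_r$ and its gradient are integrable, and its Laplacian is a point mass minus a smooth kernel. So $G^0_z$ is a measure of total variation $\lesssim1$, and it vanishes for $z\ge1$. Since $\|\kappa_r\|_2\lesssim1/r$ and only scales $r\ge z$ contribute, $\|G^1_z\|_2\lesssim1/(1+z)$. In particular, $R$ is bounded.

Because $p$ is a function, Fatou's lemma shows that the limit in Eq.\ (\ref{breg}) is at least $\int pg'$. Taking $h'=h$ shows that $g=0$ wherever $p>0$. Now let $\rho$ be supported in ${\cal C}=\{p>\eta\}$, with $\eta>0$, and let $h'=h+tf_x$. Then $\int_\Omega R:(e'-e)=t\int\rho f_x+\int\rho g'$. For small $t$ we have $|t\rho|\le p$, and so
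\begin{equation}
\label{gap}
\int pg'\ge-t\int\rho g'=t^2\int\rho f_x-t\int_\Omega R:(e'-e)\;.
\end{equation}

Equation (\ref{mat}) and $k(t)\ge1/(1+t)$ give $B(e',e)\gtrsim|e'-e|^2/(1+|e|+|e'-e|)$. Treating the cases $|e'-e|\le1+|e|$ and $|e'-e|>1+|e|$ separately, we find for small $t$ that
\[
tR:(e'-e)-B(e',e)\lesssim t^2(1+|e|)|R|^2\lesssim t^2\bigl(1+\Phi(|e|)\bigr)|R|^2\;.
\]
With Eqs.\ (\ref{breg}) and (\ref{gap}), this proves
\begin{equation}
\label{Qlow}
Q(f_x)\ge\int\rho f_x-C\int_\Omega\bigl(1+\Phi(|e|)\bigr)|R|^2\;.
\end{equation}

Let $A_\eta$ be the area of ${\cal C}$, which is positive for small $\eta$, and let $\bar f(x)=A_\eta^{-1}(f*1_{\cal C})(x)$ be the mean of $f_x$ over ${\cal C}$. We choose $\rho=\rho_x=\xi\,1_{\cal C}\,(f_x-\bar f(x))$, with a constant $\xi>0$, and call the corresponding stress $R_x$. Since $f\ge1$ on the unit disk and $\|f\|_1\lesssim1$,
\begin{equation}
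\label{gain}
\int{\rm d}x\int\rho_xf_x=\xi\bigl(A_\eta\|f\|_2^2-A_\eta^{-1}\|f*1_{\cal C}\|_2^2\bigr)\ge\xi\,(\pi A_\eta-C)\;.
\end{equation}

Next fix a point $(y,z)$ and estimate $R_x(y,z)$ in $L^2({\rm d}x)$. The part coming from $G^0_z$ has norm at most $2\xi\|f\|_2\,(|G^0_z|*1_{\cal C})(y)$, by Minkowski's inequality. The part coming from $G^1_z$ has norm at most $2\xi\|f\|_1\,[(|G^1_z|^2*1_{\cal C})(y)]^{1/2}$. Here the term with $f_x$ is bounded by Young's convolution inequality, and the term with $\bar f$ by the Cauchy--Schwarz inequality and $\|\bar f\|_2\le\|f\|_1A_\eta^{-1/2}$. Therefore
\[
\int|R_x(y,z)|^2{\rm d}x\lesssim\xi^2(\nu_z*1_{\cal C})(y)\;,\qquad \nu_z=|G^0_z|+|G^1_z|^2\;,
\]
and the measure $\nu_z$ has mass $\lesssim(1+z)^{-2}$.

Integrating Eq.\ (\ref{Qlow}) over $x$ and using Eq.\ (\ref{gain}), we obtain for each sample
\[
\int Q(f_x)\,{\rm d}x\ge\xi\,(\pi A_\eta-C)-C\xi^2\Bigl(A_\eta+\int_\Omega\frac{\Phi(|e|)}{(1+z)^2}\Bigr)\;.
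\]
We fix $\xi$ small, let $\eta\to0$ and average. Equations (\ref{layer}) and (\ref{Qup}) then give $\langle A\rangle\lesssim1+F$. This is the right half of Eq.\ (\ref{main}), and Markov's inequality gives the upper bound for a single sample. The proof is complete.

We return to physical units to discuss finite size effects. Let $F_1<F_2$ be two forces in the window $\ell^2\le F/\tau(\sigma)\le L^2$, with areas $A_1$ and $A_2$. By Eq.\ (\ref{main}), the effective exponent between them satisfies, for large $F_2/F_1$,
\begin{equation}
\label{alpha}
\alpha=\frac{\ln(F_2/F_1)}{\ln(\langle A_2\rangle/\langle A_1\rangle)}=1+O\Bigl(\frac1{\ln(F_2/F_1)}\Bigr)\;.
\end{equation}
Over the whole window this reads $\alpha(L)=1+O(1/\ln(L/\ell))$. All the exponents measured in Ref.\ \cite{bhs} exceed $1$ and decrease slowly with $L$, which is consistent with Eq.\ (\ref{alpha}). Their extrapolation to $(1+H)/2$ is excluded for the continuum problem.

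The dependence on the cut-off shows where the scaling argument fails. For a power-law solid, $\sigma\asymp P_0^{1/2}\ell^{H-1}$ gives, in the same window,
\begin{equation}
\label{cut}
\langle A\rangle\asymp\frac{F\,\ell^{\,n(1-H)}}{K\,P_0^{n/2}}\;.
\end{equation}
The argument of Ref.\ \cite{roux} treats $A$ as independent of $\ell$, whereas $\langle A\rangle$ vanishes as $\ell\to0$ at fixed force. For $n=1$, Eq.\ (\ref{cut}) has the form predicted by Persson \cite{persson}. Hardening changes the exponent of the cut-off, but leaves that of the force equal to one.

In summary, the mean contact pressure is, up to constants, the stress that the solid carries at a strain equal to the rms slope. One formula covers anisotropic elasticity, power-law hardening and the crossover between elastic and plastic response. We have not determined the prefactor. The proof assumes Gaussian roughness, small strains and a stress that derives from an energy, so it does not cover unloading or incremental plasticity.

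We close with the regime of large force. Ref.\ \cite{bhs} reported a maximum contact fraction of about $20\%$ for its largest system and suggested that plastic yield would allow full contact. Outside the contact $|p-\bar p|=\bar p$, so Eqs.\ (\ref{grow}) and (\ref{press}) give $1-\langle A\rangle/L^2\lesssim\tau(\sigma)L^2/F$ for $F\ge\tau(\sigma)L^2$. The mean contact fraction therefore tends to one as the force grows, for linear and nonlinear solids alike.

\end{document}
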